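\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{remark}{\textbf{Remark}}

\newcommand{\mE}{\mathrm{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Secrecy Capacity Regions of Degraded and Fading Broadcast Channels with Any Number of Receivers and Confidential Message Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degraded broadcast channel with confidential messages (BCC) is
studied for any number of receivers and messages. A single-letter
formula is established for the region formed by the message rates and
the equivocations of every set of messages at every receiver. It gives
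the secrecy capacity region for any list of message sets to be hidden
from any receivers. This settles the problem of secrecy outside a
bounded range, for every range, and the degraded multi-receiver
wire-tap channel with public and confidential messages. The formula is
then applied to fading channels with no channel state information (CSI)
at the transmitter. Gaussian layering is shown to be optimal for slow
fading with finitely many states, and for fast Rayleigh, Nakagami and
log-normal fading. Finally, for two receivers with arbitrary fading laws
and partial transmitter CSI, the secrecy capacity region per unit energy
is determined, along with the exact condition under which secret
communication is possible.
\end{abstract}

\section{Introduction}

Wyner's wire-tap channel \cite{Wyner} is the basic model for sending a
message that an eavesdropper must not learn. Csisz\'ar and K\"orner
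\cite{CK} added a common message and solved the resulting broadcast
channel with confidential messages (BCC). Liang, Poor and Shamai
\cite{LPS} found the secrecy capacity region of the fading BCC. Their
result assumes two receivers and perfect channel state information
(CSI) at the transmitter. These two restrictions are linked: a
transmitter that does not know a slowly fading gain faces one receiver
for each value of the gain.

The resulting degraded channels with many receivers have been treated
one secrecy pattern at a time. The region is known for a weakest
eavesdropper, under joint secrecy \cite{EU09} and under individual
secrecy \cite{MSB}. It is also known when each message is hidden from
all weaker receivers \cite{ZLLPS15}. Zou \emph{et al.} \cite{ZLLPS18}
asked for the region when a message must be hidden only from receivers
at least $\ell$ levels below its destination. They solved $\ell=2$ and
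left larger ranges open. For two receivers and an eavesdropper, with a
public and a confidential message for each receiver, Ekrem and Ulukus
\cite{EU13} obtained bounds that match only in part. Layered codes for
slow fading were proposed in \cite{LLPS}, to our knowledge without a
matching converse.

For ergodic fading without full transmitter CSI, the secrecy capacity is
known when the main gain is known and coherence intervals are long
\cite{GLE}, and for certain ordered fading laws \cite{LL,LJ}. Outside
such cases, the explicit results are bounds \cite{LYT,RKA}.

In this paper, we first solve the degraded BCC for all secrecy patterns
at once. Theorem~\ref{th:main} gives the rates together with the
equivocation of every set of messages at every receiver. The converse
uses a single chain of auxiliary variables that serves every pair of a
decoder and an eavesdropper. The code hashes each message from all the
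layers that its receiver decodes, and attains all the equivocations
simultaneously.

We then evaluate the region for fading channels with any number of
receivers and no transmitter CSI (Theorem~\ref{th:fading}). For two
receivers, we extend the formula of \cite{LPS} to partial CSI under an
ordering condition (Theorem~\ref{th:partial}). With no ordering at all,
we find the region per unit energy (Theorem~\ref{th:wide}).

The proofs build on superposition coding \cite{Bergmans}, privacy
amplification \cite{BBCM}, encoding by inverting a random binning
\cite{YAG}, and the use of past and future outputs in \cite{CK}. The
quantity \eqref{eq:E} below appears in \cite{ZLLPS18}. The fading
results use the single-crossing property of estimation errors
\cite{GWSV}, the description of fading by tail probabilities \cite{TY},
and flash signaling \cite{Verdu}. Secrecy per unit cost was studied for
general channels in \cite{ELG}.

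We write $Y^{i}=(Y_1,\ldots,Y_i)$ and $Y_{i+1}^n=(Y_{i+1},\ldots,Y_n)$
for sequences in time, with a receiver index added when needed, and
$(x)^+=\max\{x,0\}$. Logarithms are natural. A binary string of rate $r$
has $nr/\log2$ bits, and rounding is ignored.

Section~\ref{sec:deg} treats degraded BCCs, Section~\ref{sec:fad} treats
fading BCCs without transmitter CSI, and Section~\ref{sec:par} treats
partial CSI. The last section states what remains open.

\section{Degraded BCCs}\label{sec:deg}

We consider a memoryless channel with input $X$ and outputs
$Y_1,\ldots,Y_K$, where $Y_k$ is a stochastically degraded version of
$Y_{k+1}$. Thus receiver $K$ is the strongest. We let $Y_0$ be a
constant. The alphabets in this section are finite.

Let $\cM$ be a finite set of messages. Message $m$ has a \emph{level}
$d(m)\in\{1,\ldots,K\}$, which is the weakest receiver that must decode
it. Stronger receivers can then decode it as well. A receiver may have no
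message of its own. For $\cG\subseteq\cM$, we write $\cG_{\le b}$ and
$\cG_{>b}$ for the messages of $\cG$ with $d(m)\le b$ and $d(m)>b$, and
$R(\cG)=\sum_{m\in\cG}R_m$.

A code of length $n$ consists of the following:
\begin{itemize}
\item independent, uniformly distributed messages $W_m$, $m\in\cM$;
\item a stochastic encoder that maps the messages to $X^n$;
\item for each receiver $b$, a decoder that estimates
$M_b:=W_{\cM_{\le b}}$ from $Y_b^n$.
\end{itemize}

A nonnegative tuple $(R_m,\Delta_{\cG,a})$ is \emph{achievable} if there
is a sequence of codes whose rates tend to $R_m$, whose error
probability tends to zero, and for which
\begin{equation}
\Delta_{\cG,a}\le\liminf_{n\to\infty}\frac1nH(W_\cG|Y_a^n)
\end{equation}
for every $\cG\subseteq\cM$ and every receiver $a$. These tuples form the
\emph{capacity-equivocation region}. As in \cite{LPS}, the set $\cG$ is
\emph{secret} from receiver $a$ if $\Delta_{\cG,a}=R(\cG)$.

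For a Markov chain $U_1\to\cdots\to U_K=X\to(Y_1,\ldots,Y_K)$, with $U_0$
constant, and for $0\le a\le b\le K$, define
\begin{equation}\label{eq:E}
E(a,b)=\!\sum_{k=a+1}^{b}\!\big[I(U_k;Y_k|U_{k-1})-I(U_k;Y_a|U_{k-1})\big].
\end{equation}

\begin{theorem}\label{th:main}
The capacity-equivocation region of the degraded BCC is the set of
nonnegative tuples that satisfy, for some such Markov chain,
\begin{align}
R(\cM_{\le b})&\le E(0,b), \label{eq:rate}\\
\Delta_{\cG,a}&\le E(a,b)+R(\cG_{>b}) \label{eq:equiv}
\end{align}
for all $\cG\subseteq\cM$ and all $1\le a\le b\le K$. It suffices that
$U_k$ take at most $(|\mathcal X|+K^2)^k$ values.
\end{theorem}

\begin{IEEEproof}
\emph{Cardinalities.} Each $E(a,b)$ is a function of the law of $X$ and
of the entropies $H(Y_j|U_k)$, $1\le k<K$. For these $k$ we may let $U_k$
contain $U_{k-1}$. Apply Carath\'eodory's theorem to $U_1$, then to $U_2$
given each value of $U_1$, and so on. This preserves all these quantities
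and gives the stated bound. In particular, the region described by
\eqref{eq:rate} and \eqref{eq:equiv} is closed.

\emph{Converse.} Only the marginal channels matter, so we may take the
channel to be physically degraded. We may also append $Y_{k-1}$ to $Y_k$,
so that each output determines the weaker ones. We first note the
identity
\begin{equation}\label{eq:E2}
E(a,b)=\sum_{t=a+1}^{b}I(U_b;Y_t|Y_{t-1},U_{t-1}).
\end{equation}
Indeed, the $t$th term on the right equals
\[
\sum_{k=t}^{b}\big[I(U_k;Y_t|U_{k-1})-I(U_k;Y_{t-1}|U_{k-1})\big],
\]
and for fixed $k$ the sum over $a<t\le k$ telescopes to the $k$th term of
\eqref{eq:E}.

Now take a sequence of codes with vanishing error probability. Fano's
inequality gives $H(M_t|Y_t^n)=o(n)$ for every $t$, where $M_0$ is a
constant. Hence
\begin{align}
H(M_b|Y_a^n)
&=\sum_{t=a+1}^bI(M_b;Y_t^n|Y_{t-1}^n)+o(n)\notag\\
&\le\sum_{t=a+1}^bI(M_b;Y_t^n|Y_{t-1}^n,M_{t-1})+o(n).\label{eq:steps}
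\end{align}
For $0\le k<K$ and each time $i$, define
\begin{equation}
V_{k,i}=\big(M_k,\;Y_{k+1}^{i-1},\;Y_{k,i+1}^n\big).
\end{equation}
These variables do not depend on $a$ or $b$. Each $V_{k-1,i}$ is a
function of $V_{k,i}$. Given $X_i$, the outputs at time $i$ are
independent of all the $V_{k,i}$ and of the messages. By the chain rule,
the $t$th term of \eqref{eq:steps} equals
\begin{equation}\label{eq:letters}
\sum_{i=1}^nI(M_b;Y_{t,i}|Y_{t-1,i},V_{t-1,i}).
\end{equation}

Let $Q$ be an independent, uniform time index. Put $U_k=(Q,V_{k,Q})$ for
$1\le k<K$, and $U_K=X=X_Q$. These variables form an admissible Markov
chain. The sum \eqref{eq:letters} does not decrease when $M_b$ is
replaced by $V_{b,i}$ if $b<K$, or by $X_i$ if $b=K$. For $t=1$, the
conditioning on $(Q,V_{0,Q})$ can then be dropped, because it is a
function of $U_b$ if $b<K$ and is independent of $Y_1$ given $X$. Thus
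\eqref{eq:letters} is at most $nI(U_b;Y_t|Y_{t-1},U_{t-1})$. By
\eqref{eq:E2}, this one chain satisfies
\begin{equation}\label{eq:matrix}
H(M_b|Y_a^n)\le nE(a,b)+o(n)\quad\text{for all }a\le b.
\end{equation}
The case $a=0$ gives \eqref{eq:rate}. The inequality
\[
H(W_\cG|Y_a^n)\le H(M_b|Y_a^n)+H(W_{\cG_{>b}})
\]
gives \eqref{eq:equiv}. Since the region is closed, the converse follows
as $n\to\infty$.

\emph{Code construction.} Fix a chain, rates that satisfy
\eqref{eq:rate}, and $\delta>0$. Put
\[
r_k=\big(I(U_k;Y_k|U_{k-1})-\delta\big)^+,\quad
R'_m=\big(R_m-(K+1)\delta\big)^+ .
\]
Let $J=(J_1,\ldots,J_K)$ consist of independent uniform binary strings of
rates $r_k$, and write $J_{\le b}=(J_1,\ldots,J_b)$. For each
$j_{\le k}$, draw a word $U_k^n(j_{\le k})$ from $U_{k-1}^n(j_{\le k-1})$
through the memoryless channel $p(u_k|u_{k-1})$. The channel input is
$U_K^n(J)$. This is the usual superposition code. Receiver $b$ decodes
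$J_{\le b}$ with vanishing error probability \cite{Bergmans}.

Define the messages by
\begin{equation}\label{eq:hash}
W_m=A_mJ_{\le d(m)},
\end{equation}
where the $A_m$ are independent uniform binary matrices and $W_m$ has
rate $R'_m$. List the rows of these matrices in order of level. A row of
level $b$, if there is one, is uniform in a space of rate
$r_1+\cdots+r_b\ge E(0,b)-K\delta$. The earlier rows span a subspace of
rate at most $R'(\cM_{\le b})\le E(0,b)-(K+1)\delta$. Hence all the rows
are linearly independent with probability tending to one.

When they are, the $W_m$ are independent and uniform. The encoder
reproduces their joint law with $J$ by choosing $J$ uniformly among the
solutions of \eqref{eq:hash}. Receiver $b$ computes $M_b$ from
$J_{\le b}$.

\emph{Equivocation.} We work with uniform $J$, and with the codebook and
matrices still random. Fix $\cG$ and $a$, and write $y=Y_a^n$. Let
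$p(y|j)$ be the likelihood of $y$ under the input $U_K^n(j)$. For
$b\ge a$, let
\[
q_b=\prod_{i=1}^n p_{Y_a|U_b}\big(y_i\,\big|\,U_{b,i}(J_{\le b})\big).
\]
Consider the indices $j$ with $j_{\le a}=J_{\le a}$. Let $D$ be the
average over them of $p(y|j)$. Let $N$ be the average over them of
$p(y|j)1\{W_\cG(j)=W_\cG(J)\}$. Then $N/D$ is the posterior probability
of the true value of $W_\cG$, given $y$, $J_{\le a}$ and the code.

Given the codebook and $J_{\le a}$, the function $D$ is the law of $y$,
and $q_a$ is another probability law. Therefore
\begin{equation}\label{eq:D}
\Pr\{D<e^{-n\delta}q_a\}\le e^{-n\delta}.
\end{equation}

To bound $N$, condition on $J$, on the words along the path $J$, and on
$y$. Group the indices $j$ by the largest $b\ge a$ with
$j_{\le b}=J_{\le b}$. Group $b$ contains at most a fraction
$e^{-n(r_{a+1}+\cdots+r_b)}$ of the indices. For $j$ in this group, the
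words of $j$ in layers above $b$ are freshly drawn, so $p(y|j)$ has
conditional mean $q_b$. Independently of this, $W_\cG(j)=W_\cG(J)$ has
probability $e^{-nR'(\cG_{>b})}$ over the matrices. By Markov's
inequality, with probability at least $1-e^{-n\delta}$,
\begin{equation}\label{eq:N}
N\le e^{n\delta}\sum_{b=a}^K
e^{-n[r_{a+1}+\cdots+r_b+R'(\cG_{>b})]}\,q_b .
\end{equation}

By the law of large numbers, $n^{-1}\log(q_b/q_a)$ tends in probability
to $I(U_b;Y_a|U_a)$. By \eqref{eq:E},
\[
r_{a+1}+\cdots+r_b-I(U_b;Y_a|U_a)\ge E(a,b)-K\delta .
\]
Together with \eqref{eq:D} and \eqref{eq:N}, this shows that, with
probability tending to one,
\begin{equation}\label{eq:post}
-\frac1n\log\frac ND\ge\min_{b\ge a}\big[E(a,b)+R(\cG_{>b})\big]-c\delta ,
\end{equation}
where $c$ depends only on $K$ and $|\cM|$.

There are finitely many pairs $(\cG,a)$. We can therefore fix codebooks,
and matrices with independent rows, for which decoding errors and
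failures of \eqref{eq:post} all have vanishing probability. Since
$N\le D$ and
\[
H(W_\cG|Y_a^n)\ge H(W_\cG|Y_a^n,J_{\le a})=\mE[-\log(N/D)],
\]
the equivocation rates are asymptotically at least the right side of
\eqref{eq:post}. Letting $\delta\to0$ slowly with $n$ completes the
proof.
\end{IEEEproof}

Setting $\Delta_{\cG,a}=R(\cG)$ gives the secrecy capacity region.

\begin{corollary}\label{cor:sec}
Fix any list of pairs $(\cG,a)$, and require each $\cG$ to be secret from
the corresponding receiver $a$. The secrecy capacity region is the union,
over Markov chains, of the rate tuples that satisfy \eqref{eq:rate} and
\begin{equation}\label{eq:sec}
R(\cG_{\le b})\le E(a,b)
\end{equation}
for every listed pair and every $b\ge a$.
\end{corollary}

In particular, let message $k$ have level $k$, and let messages
$a+\ell,\ldots,K$ be secret from receiver $a$. This is secrecy outside a
bounded range \cite{ZLLPS18}. For every $\ell\ge1$, the region is given by
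\begin{equation}
\sum_{k=1}^bR_k\le E(0,b),\qquad \sum_{k=a+\ell}^bR_k\le E(a,b)
\end{equation}
for $1\le a\le b\le K$.

For the model of \cite{EU13}, take $K=3$, with receiver 1 as the
eavesdropper. Receivers 2 and 3 have public rates $R_{p2},R_{p3}$ and
jointly secret rates $R_{s2},R_{s3}$. The region is given by
\begin{gather*}
R_{s2}\le E(1,2),\qquad R_{s2}+R_{s3}\le E(1,3),\\
R_{p2}+R_{s2}\le E(0,2),\\
R_{p2}+R_{s2}+R_{p3}+R_{s3}\le E(0,3).
\end{gather*}

\begin{remark}
The hashing in \eqref{eq:hash} lets a lower layer carry one message while
it also acts as a key for a message of a higher level. Messages are used
to protect one another in \cite{MSB} as well. Here the random matrices
make all such choices at once, and the code does not depend on the list of
secrecy constraints.
\end{remark}

\section{Fading BCCs Without Transmitter CSI}\label{sec:fad}

In this section, receiver $k$ observes its gain $h_{ki}$ and the signal
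\begin{equation}\label{eq:model}
h_{ki}X_i+N_{ki},
\end{equation}
where $i$ is the time index. We let $Y_k$ denote this pair. The noise is
i.i.d.\ proper complex Gaussian with unit variance. The gains are i.i.d.\
in time and independent of the noise, and $G_k=|h_k|^2$ has finite mean.
The transmitter knows only their laws. The input satisfies
$\frac1n\sum_i\mE|X_i|^2\le P$.

Let $F_k(s)=\Pr\{G_k>s\}$, with $F_0=0$, and let $\phi_k=F_k-F_{k-1}$.
For nonnegative functions, we write $\phi\preceq\psi$ if
\begin{equation}\label{eq:tp}
\phi(s)\psi(s')\ge\phi(s')\psi(s)\quad\text{whenever }s<s'.
\end{equation}
We call the receivers \emph{regularly ordered} if every $\phi_k$ is
nonnegative and nonzero, and $\phi_t\preceq\phi_u$ for all $t<u$. There
are two main examples.
\begin{itemize}
\item The gains are constants $0<s_1<\cdots<s_K$. The $\phi_k$ are then
the indicators of consecutive intervals.
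\item $G_k$ is distributed as $\sigma_kG$, where
$0<\sigma_1<\cdots<\sigma_K$ and $\log G$ has a log-concave density $q$.
With $\sigma_0=0$, we have
$\phi_k(s)=\int_{\log\sigma_{k-1}}^{\log\sigma_k}q(\log s-\theta)\,d\theta$.
Log-concavity gives
$q(x-\theta)q(x'-\theta')\ge q(x'-\theta)q(x-\theta')$ for $x<x'$ and
$\theta<\theta'$, which integrates to \eqref{eq:tp}. This covers Rayleigh
fading, and Nakagami or log-normal fading with a common shape parameter.
\end{itemize}

Put $C_k(\alpha)=\mE\log(1+\alpha G_k)$ and $C_0=0$.

\begin{theorem}\label{th:fading}
For regularly ordered receivers, the capacity-equivocation region of the
fading BCC is given by \eqref{eq:rate} and \eqref{eq:equiv} with
\begin{equation}\label{eq:EG}
\begin{split}
E(a,b)={}&\sum_{k=a+1}^b\big[C_k(\alpha_{k-1})-C_k(\alpha_k)\big]\\
&-C_a(\alpha_a)+C_a(\alpha_b),
\end{split}
\end{equation}
where the union is over $P=\alpha_0\ge\alpha_1\ge\cdots\ge\alpha_K=0$.
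Corollary~\ref{cor:sec} holds with the same expression.
\end{theorem}

The proof uses estimation errors. For a variable $U$ jointly distributed
with $X$, let $m_U(s)$ be the minimum mean-square error in estimating $X$
from $U$ and $\sqrt s\,X+N$, where $N$ is independent noise as above. By
\cite{GSV}, $I(X;\sqrt s\,X+N|U)=\int_0^sm_U$. Averaging over the gain
gives
\begin{equation}\label{eq:immse}
I(X;Y_k|U)=\int_0^\infty F_k(s)\,m_U(s)\,ds .
\end{equation}
A Gaussian input of power $\alpha$ has error
$g_\alpha(s)=\alpha/(1+\alpha s)$, and $\int F_kg_\alpha=C_k(\alpha)$.
Linear estimation shows that $m_U\le g_\alpha$ whenever
$\mE|X|^2\le\alpha$.

\begin{lemma}\label{lem:cross}
Let $\phi\preceq\psi$ be integrable, with $\int\psi>0$. There is an
$\alpha\in[0,\mE|X|^2]$, depending only on $\psi$ and $m_U$, such that
\[
\int\psi\,m_U=\int\psi\,g_\alpha,\qquad
\int\phi\,m_U\ge\int\phi\,g_\alpha .
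\]
\end{lemma}

\begin{IEEEproof}
The equality defines $\alpha$, since $\int\psi g_\alpha$ is continuous
and strictly increasing in $\alpha$. Let $f=m_U-g_\alpha$.

An observation at signal-to-noise ratio $s+\epsilon$ is equivalent to two
observations, with independent noises, at ratios $s$ and $\epsilon$. Use
the second to estimate linearly the error left by the first. This gives
\[
m_U(s+\epsilon)\le\frac{m_U(s)}{1+\epsilon\,m_U(s)},
\]
and $g_\alpha$ satisfies the same relation with equality. Thus $f$ stays
negative once it is negative; this is the single-crossing property
\cite{GWSV}. So for some $s_0\in[0,\infty]$, we have $f\ge0$ before $s_0$
and $f<0$ after it.

Let $c=\int_0^{s_0}\psi f=\int_{s_0}^\infty\psi|f|$. Multiply
\eqref{eq:tp} by $f(s)|f(s')|$ and integrate over $s<s_0<s'$. We obtain
$c\int_0^{s_0}\phi f\ge c\int_{s_0}^\infty\phi|f|$, which proves the lemma
if $c>0$. If $c=0$, then $\psi$ vanishes almost everywhere after $s_0$,
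and is therefore positive somewhere before $s_0$. By \eqref{eq:tp},
$\phi$ also vanishes almost everywhere after $s_0$, and again
$\int\phi f\ge0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:fading}]
Since $F_k\le F_{k+1}$, the gains can be coupled so that
$G_k\le G_{k+1}$. Scaling the signal and adding noise then shows that the
channel is degraded.

For achievability, let $U_k$ be the sum of the first $k$ of $K$
independent Gaussian variables with powers $\alpha_{j-1}-\alpha_j$. Then
\eqref{eq:E} equals \eqref{eq:EG}. The proof of Theorem~\ref{th:main}
applies with densities in place of probabilities. The empirical power of
the random codeword converges in mean to $\alpha_0$. Hence the code can
also be chosen to meet the power constraint, after an arbitrarily small
reduction of the powers.

The converse of Theorem~\ref{th:main} uses only chain rules for finite
mutual informations. It gives \eqref{eq:matrix} for a chain with
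$\mE|X|^2\le P$. Write $m_k=m_{U_k}$, so that
$g_P\ge m_0\ge\cdots\ge m_K=0$. By \eqref{eq:E2} and \eqref{eq:immse},
\begin{equation}\label{eq:Emmse}
E(a,b)=\sum_{t=a+1}^b\int\phi_t\,(m_{t-1}-m_b).
\end{equation}
Put $\alpha_0=P$ and $\alpha_K=0$. For $1\le k<K$, define $\alpha_k\le P$
by $\int\phi_{k+1}m_k=\int\phi_{k+1}g_{\alpha_k}$. These definitions and
Lemma~\ref{lem:cross} give, for $1\le t\le b\le K$,
\begin{equation}\label{eq:two}
\int\phi_tm_{t-1}\le\int\phi_tg_{\alpha_{t-1}},\quad
\int\phi_tm_b\ge\int\phi_tg_{\alpha_b}.
\end{equation}
Taking $b=t$ and using $m_t\le m_{t-1}$ shows that
$\alpha_t\le\alpha_{t-1}$. By \eqref{eq:two}, the sum \eqref{eq:Emmse}
does not decrease when every $m_k$ is replaced by $g_{\alpha_k}$. The
result is the value \eqref{eq:EG} of the Gaussian chain. The set of power
allocations is compact, so the converse follows.
\end{IEEEproof}

We next apply the theorem to slow fading. The gains of a destination and
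an eavesdropper stay fixed during a codeword. They equal $s_b$ and $s_a$,
respectively, with probability $\pi(a,b)$, where $0<s_1<\cdots<s_K$. A
code may carry any set of messages, with any levels. Let $\cG^a$ be the
set that it keeps secret from gain $s_a$. In state $(a,b)$ it delivers
the secret rate $R(\cG^a_{\le b})$.

\begin{corollary}\label{cor:slow}
The largest expected secret rate is the maximum of
$\sum_{a<b}\pi(a,b)E(a,b)$ over the power allocations in \eqref{eq:EG}.
\end{corollary}

\begin{IEEEproof}
The upper bound is \eqref{eq:sec}. To attain it, take a message $(t,k)$
of level $k$ for each $1\le t\le k\le K$, with rate
\[
I(U_k;Y_t|U_{k-1})-I(U_k;Y_{t-1}|U_{k-1}).
\]
Let $\cG^a=\{(t,k):t>a\}$. Then \eqref{eq:rate} and \eqref{eq:sec} hold
with equality.
\end{IEEEproof}

Thus, for finitely many fading states, no code improves on the Gaussian
layering that underlies the broadcast approach of \cite{LLPS}.

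\section{Fading BCCs with Partial Transmitter CSI}\label{sec:par}

We now return to the two receivers of \cite{LPS}, with its numbering.
Both receivers decode a common message of rate $R_0$. Receiver 1 also
decodes a message of rate $R_1$, which is secret from receiver 2. Neither
receiver is assumed to be stronger.

The channel is \eqref{eq:model}. Before time $i$, all three terminals
learn an estimate $T_i$ of the channel state. The triples
$(T_i,h_{1i},h_{2i})$ are i.i.d. A constant $T$ means no transmitter CSI,
and $T=(h_1,h_2)$ means perfect CSI.

We apply the theorem of Csisz\'ar and K\"orner \cite{CK} to the channel
whose input is a map from $T$ to $X$; see \cite{BL} for continuous
alphabets and costs. It states that the secrecy capacity region
$\cC_s(P)$ is the closure of the set of nonnegative pairs with
\begin{equation}\label{eq:CK}
\begin{split}
R_0&\le\min_{k=1,2}I(U;Y_k|T),\\
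R_1&\le I(V;Y_1|U,T)-I(V;Y_2|U,T).
\end{split}
\end{equation}
Here $(U,V)$ is independent of $T$, the chain $U\to V\to X\to(Y_1,Y_2)$
holds given $T$, and $\mE|X|^2\le P$.

Given $T=t$, let $F_k(s)=\Pr\{G_k>s\,|\,T=t\}$ and
$p(t)=\mE[|X|^2\,|\,T=t]$. Let $m\ge m_U\ge m_V$ be the estimation errors
with no auxiliary variable, with $U$, and with $V$. By \eqref{eq:immse},
the informations in \eqref{eq:CK} are the averages over $T$ of
\begin{equation}\label{eq:three}
\int F_k\,(m-m_U)\quad\text{and}\quad\int(F_1-F_2)(m_U-m_V).
\end{equation}

Let $A$ be the set of estimates $t$ for which $F_1(s)>F_2(s)$ for some
$s$.

\begin{theorem}\label{th:partial}
Suppose that $F_2\le F_1$ and $F_2\preceq F_1$ for almost every $t\in A$.
Then $\cC_s(P)$ is the closure of the set of nonnegative pairs with
\begin{equation}
\begin{split}
R_0&\le\min_{k=1,2}\mE\log\left(1+\frac{p_0(T)G_k}{1+p_1(T)G_k}\right),\\
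R_1&\le\mE\log\frac{1+p_1(T)G_1}{1+p_1(T)G_2},
\end{split}
\end{equation}
where $p_0,p_1\ge0$, $p_1=0$ outside $A$, and
$\mE[p_0(T)+p_1(T)]\le P$.
\end{theorem}

\begin{IEEEproof}
For achievability, take independent standard complex Gaussian variables
$U$ and $U'$. Put $V=(U,U')$ and $X=\sqrt{p_0(T)}\,U+\sqrt{p_1(T)}\,U'$.

For the converse, fix $t$. If $t\notin A$, the last integral in
\eqref{eq:three} is at most zero, and we put $p_1(t)=0$. If $t\in A$, then
$F_2\preceq F_1-F_2$. Lemma~\ref{lem:cross} gives $p_1(t)\le p(t)$ with
\[
\int(F_1-F_2)(m_U-g_{p_1})=0,\qquad \int F_2\,(m_U-g_{p_1})\ge0 .
\]
In both cases, $\int F_km_U\ge\int F_kg_{p_1}$ for $k=1,2$. Since also
$m\le g_p$, the integrals in \eqref{eq:three} are at most
$\int F_k(g_p-g_{p_1})$ and $\int(F_1-F_2)g_{p_1}$. Put $p_0=p-p_1$ and
average over $T$.
\end{IEEEproof}

\begin{remark}
Perfect CSI satisfies the hypothesis, and the theorem then gives the
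region of \cite{LPS} for i.i.d.\ fading. The hypothesis also holds when
$T=(\hat h_1,\hat h_2)$ and the errors $h_k-\hat h_k$ are independent of
$T$ and are zero-mean proper Gaussian with a common variance. This is
because noncentral chi-square laws have a monotone likelihood ratio in
the noncentrality \cite{Karlin}. In that case
$A=\{|\hat h_1|>|\hat h_2|\}$.
\end{remark}

We finally drop all ordering assumptions. For an event $B$ of positive
probability that is determined by $T$, let
$F_{k,B}(s)=\Pr\{G_k>s\,|\,B\}$. For thresholds $0\le a\le b\le\infty$,
define
\begin{equation}\label{eq:v}
v=\left(\int_b^\infty\!\! F_{1,B},\ \int_b^\infty\!\! F_{2,B},\
\int_a^b\!(F_{1,B}-F_{2,B})\right).
\end{equation}
Let $\cK$ be the closed convex hull of these vectors; it contains zero.
Let $\cD$ be the set of nonnegative pairs with $R_0\le\min\{v_1,v_2\}$ and
$R_1\le v_3$ for some $v\in\cK$.

\begin{theorem}\label{th:wide}
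For arbitrary fading laws and estimates, $\cC_s(P)\subseteq P\,\cD$ for
every $P>0$, and $\cC_s(P)/P$ converges to $\cD$ as $P\to0$. In
particular, the largest secret rate $C_s(P)$ satisfies
\begin{equation}\label{eq:slope}
\lim_{P\to0}\frac{C_s(P)}P=\sup_{B,\;a\le b}\int_a^b(F_{1,B}-F_{2,B}).
\end{equation}
For every $P>0$, we have $C_s(P)>0$ if and only if $\Pr\{T\in A\}>0$.
\end{theorem}

\begin{IEEEproof}
\emph{Converse.} Let $v(t,a,b)$ be the vector \eqref{eq:v} formed from
the tails given $T=t$. For fixed $(a,b)$, its average over every event
$B$ lies in the closed convex set $\cK$. Hence it lies in $\cK$ for almost
every $t$. By continuity in $(a,b)$, one null set of $t$ serves all
thresholds.

Fix $t$. The functions $m_V\le m_U\le p(t)$ are nonincreasing. For
$0<\lambda<p(t)$, the sets $\{m_V>\lambda\}$ and $\{m_U>\lambda\}$ are
therefore initial intervals, of lengths $a(\lambda)\le b(\lambda)$. By
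Fubini's theorem, the vector
\[
\int_0^{p(t)}v\big(t,a(\lambda),b(\lambda)\big)\,d\lambda
\]
has components $\int F_k\,(p(t)-m_U)$ for $k=1,2$, and
$\int(F_1-F_2)(m_U-m_V)$. These bound the integrals in \eqref{eq:three},
because $m\le p(t)$. The average of the vector over $T$ lies in $P\,\cK$,
because $\mE\,p(T)\le P$ and $0\in\cK$. Thus $\cC_s(P)\subseteq P\,\cD$.

\emph{Achievability.} First let $X$ equal $\sqrt L$ with probability
$\rho=e^{-dL}$ and zero otherwise, where $d\ge0$. We claim that
\begin{equation}\label{eq:flash}
\lim_{L\to\infty}\frac{I(X;\sqrt s\,X+N)}{\rho L}=\min\{s,d\}.
\end{equation}
The mutual information is at most $s\rho L$, and at most
$H(X)\le\rho(dL+1)$. For the lower bound, let $\Lambda$ be the
log-likelihood ratio of $\sqrt L$ against zero. Given $X=\sqrt L$, it is
Gaussian with mean $sL$ and variance $2sL$. Write the mutual information
as an average of divergences and keep only the term of $X=\sqrt L$. With
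expectations taken under that input,
\begin{align*}
I(X;\sqrt s\,X+N)&\ge-\rho\,\mE\log\big(\rho+e^{-\Lambda}\big)\\
&\ge\rho\big(\mE\min\{dL,\Lambda\}-\log2\big)\\
&\ge\rho\big(L\min\{d,s\}-\sqrt{2sL}-\log2\big).
\end{align*}
This proves \eqref{eq:flash}.

Now fix $B$ and finite $a\le b\le c$. Take binary variables $U\ge V$,
independent of $T$, with
\[
\Pr\{U=1\}=e^{-(c-b)L},\qquad \Pr\{V=1\}=e^{-(c-a)L}.
\]
If $V=1$ and $B$ occurs, send $\sqrt L$ with probability $e^{-aL}$.
In all other cases send zero. The power is $P_L=\Pr(B)Le^{-cL}$.

On $B$, a pulse has probability $e^{-cL}$. This becomes $e^{-bL}$ given
$U=1$, and $e^{-aL}$ given $V=1$. The ratio in \eqref{eq:flash} is at most
$s$, and $\mE[\min\{G_k,d\}|B]=\int_0^dF_{k,B}$. By dominated convergence,
the informations
\[
I(X;Y_k|T),\quad I(X;Y_k|U,T),\quad I(X;Y_k|V,T),
\]
divided by $P_L$, tend to the integrals of $F_{k,B}$ over $[0,c]$,
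$[0,b]$ and $[0,a]$, respectively. Hence the three quantities in
\eqref{eq:CK}, divided by $P_L$, tend to \eqref{eq:v} as $L\to\infty$ and
then $c\to\infty$. Infinite thresholds follow by continuity.

To approach a finite convex combination with weights $w_j$, use the $j$th
such input with probability $w_jP/P_{L,j}$, and otherwise remain silent.
Include the choice in $U$ and $V$. This is possible for all sufficiently
small $P$. If the resulting bound on $R_1$ is negative, replace $V$ by
$U$, which makes it zero. This proves the convergence, and hence
\eqref{eq:slope}.

Finally, tails are right-continuous. So the supremum in \eqref{eq:slope}
is positive exactly when $\Pr\{T\in A\}>0$. The last claim follows, since
$C_s(P)$ is nondecreasing and is at most $P$ times this supremum.
\end{IEEEproof}

With no transmitter CSI, secret communication is therefore possible
exactly when the gain of receiver 2 does not stochastically dominate that
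of receiver 1.

As an example, let $G_1=1$, and let receiver 2 have Rayleigh fading with
unit mean. For channels of this kind, \cite{LYT} showed that a positive
rate is achievable. The best interval in \eqref{eq:slope} is $[0,1]$, and
the slope is $1/e$. The minimum energy per secret bit is thus $e\log2$
times the noise level, or $2.75$~dB. If the two channels are exchanged,
the slope is again $1/e$, but the best interval is $[1,\infty)$. The
positive lower threshold means that the encoder sends a pulse in only a
random few of the slots selected by the codeword.

\section{Conclusions}

We have determined the capacity-equivocation region of the degraded BCC
for any number of receivers and messages, and with it the secrecy
capacity region for every list of confidential message sets. For fading
channels without transmitter CSI, Gaussian layering attains this region
whenever the receivers are regularly ordered. For two receivers with
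arbitrary fading laws and partial CSI, we have found the region per unit
energy and the exact condition for a positive secret rate.

Secrecy here is measured by the equivocation rate, and the code of
Theorem~\ref{th:main} relies on the messages being independent and
uniform. Eavesdroppers who know some messages in advance are not covered.
When the tails of the two fading laws cross, Theorem~\ref{th:wide} gives
only an outer bound at positive power, and an explicit formula for that
case remains open.

\end{document}
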